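# A scale-invariant energy threshold and self-similar expansion for the planar Navier–Stokes–Fourier system with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Song and Wang proved global existence for the full compressible Navier–Stokes system in $\mathbb R^2$ with far-field vacuum when the energy $E$ lies below a threshold depending on the mass, a moment of the density, and higher norms of the data. For log-concave initial densities we remove all of this dependence: it suffices that $\|\rho_0\|_\infty E$ be smaller than a constant determined by the coefficients. For arbitrary initial densities, the other quantities enter through a single logarithm. We also determine the large-time behaviour. The gas converges to a uniform disc expanding like $\sqrt t$, which gives exact decay rates.

## 1. Introduction

### 1.1 The problem

In $\mathbb R^2$ we consider
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u=\operatorname{div}\mathbb T,\qquad c_v\rho\dot\theta-\kappa\Delta\theta=S:=\mathbb T:\nabla u. \tag{1.1}$$
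Here $\dot f=f_t+u\cdot\nabla f$, $P=\rho\theta$ and $\mathbb T=\mu(\nabla u+\nabla u^{\mathsf T})+(\lambda\operatorname{div}u-P)I$. The *coefficients* are constants with $\mu,c_v,\kappa>0$ and $\mu+\lambda\ge0$. We put $\nu=2\mu+\lambda$ and write $\|\cdot\|$ for the $L^2(\mathbb R^2)$ norm.

Fix $a>1$, $q>2$, $\eta_0>0$, and let $\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2)$. We use the data class of [FSW]. Data with $\rho_0,\theta_0\ge0$ and $\rho_0\not\equiv0$ are *admissible* if
$$\begin{gathered}\bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\qquad \sqrt{\rho_0}u_0,\ \sqrt{\rho_0}\theta_0,\ \nabla\theta_0\in L^2,\qquad\nabla u_0\in H^1,\\ \operatorname{div}\mathbb T|_{t=0}=\sqrt{\rho_0}\,g_0\quad\text{for some }g_0\in L^2.\end{gathered}\tag{1.2}$$

We take the local theory from the literature.

**Proposition A** ([Wa], in the form stated in [FSW, Remark 1.1]). *For admissible data there is $T>0$ such that (1.1) has a unique strong solution on $[0,T]$ with $\rho,\theta\ge0$ and*
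$$\begin{gathered}\rho\in C_t(L^1\cap H^1\cap W^{1,q}),\qquad \bar x^a\rho\in L^\infty_t(L^1\cap H^1\cap W^{1,q}),\\ \nabla u\in L^\infty_tH^1\cap L^2_tW^{1,q},\qquad \nabla\theta,\ \sqrt t\,\nabla^2\theta\in L^\infty_tL^2\cap L^2_tH^1,\\ \sqrt\rho u,\ \sqrt\rho\theta,\ \sqrt\rho u_t,\ \sqrt{t\rho}\,\theta_t,\ \bar x^{\min(a,2)/4}\nabla u\in L^\infty_tL^2,\\ \nabla u_t,\ \sqrt\rho\theta_t,\ \sqrt t\,\nabla\theta_t\in L^2_tL^2.\end{gathered}\tag{1.3}$$
*The time $T$ depends only on the fixed parameters, the mass, bounds for the norms in (1.2), and the radius of a disc centred at $0$ that contains half of the mass.*

The solution is *global* if it exists in the class (1.3) for every $T$. Set
$$m=\int\rho_0,\quad \bar\rho=\|\rho_0\|_\infty,\quad u_*=\frac1m\int\rho_0u_0,\quad E=\int\rho_0\Big(\tfrac12|u_0-u_*|^2+c_v\theta_0\Big).$$
We assume $E>0$, since otherwise the motion is a rigid translation.

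### 1.2 Previous results

Li and Xin [LX] proved global existence and decay for the barotropic system with small energy. Scaling-invariant smallness conditions for that system were found recently in [LüS, WW, XZ]. For example, the condition in [XZ] requires $m\bar\rho\|\nabla u_0\|^2$ to be small. Lei and Song [LeS] treat large data for the full system, but need density-dependent bulk viscosity and temperature-dependent conductivity.

For (1.1) with constant coefficients, the best result I know is that of Fan, Song and Wang [FSW]. Suppose
$$\|\bar x^a\rho_0\|_1+\|\nabla u_0\|+\|\sqrt{\rho_0}\theta_0\|\le M.$$
Their Theorem 1.1 gives a global solution with $\rho\le\frac32\bar\rho$ if the energy is at most an unspecified $\varepsilon_0(m,\bar\rho,M,\mu,\lambda,c_v,\kappa)$. They measure the energy relative to the far-field velocity, so it is at least $E$.

Their Theorem 1.2 gives upper bounds on the decay, such as $\|\nabla u\|=O(t^{-3/8})$ and $\|\nabla\theta\|=O(t^{-9/16}\log^{1/2}t)$. Their Lemma 3.12 improves these two to $O(t^{-1/2})$ and $O(t^{-3/4}\log^{1/2}t)$. They give no lower bounds and no asymptotic profile.

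### 1.3 New results

System (1.1) is invariant under Galilean transformations and under
$$(\rho,u,\theta)(t,x)\mapsto(k\rho,\ \ell u,\ \ell^2\theta)(k\ell^2t,\ k\ell x),\qquad k,\ell>0. \tag{1.4}$$
The following two quantities are invariant under (1.4):
$$\epsilon=\bar\rho E,\qquad \Lambda=e+\frac{\bar\rho^{1/2}}{m^{3/2}}\int\rho_0|x|+m\bar\rho\|\nabla u_0\|^2+m\bar\rho^2\|\sqrt{\rho_0}\theta_0\|^2 .$$

**Theorem 1.** *There is $\varepsilon_1>0$, depending only on the coefficients, such that the solution with admissible data is global in each of the following cases.*

*(a) $\rho_0$ is log-concave and $\bar\rho E\le\varepsilon_1$. More generally, $\rho_1\le\rho_0\le L\rho_1$ for a log-concave $\rho_1$ and a constant $L\geq1$, and $\sqrt L\,\bar\rho E\le\varepsilon_1$.*

*(b) $\rho_0$ is arbitrary and $\bar\rho E\log\Lambda\le\varepsilon_1$.*

The condition in (a) involves no mass, no moment, no derivative of the data, and no norm of $\theta_0$ beyond the energy. One constant serves for all Gaussians of any width and eccentricity, and for compactly supported densities such as $(1-|x|^2)_+^b$ with $b\ge1$. Part (b) shows that the existence threshold of [FSW] can be taken to be $c/\log(e+M)$, with $c$ independent of $M$.

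Both parts follow from one criterion. Let $V=\{f\in H^1_{\rm loc}(\mathbb R^2):\nabla f\in L^2\}$. For a density $\rho$, write $\langle f\rangle=\int\rho f/\int\rho$. For $\delta\ge0$, let $\mathcal N(\rho,\delta)\in[1,\infty]$ be the least $N\ge1$ such that
$$\langle f^6\rangle\le N^2\|\nabla f\|^4\big(\langle f^2\rangle+\delta\|\nabla f\|^2\big)\qquad\text{for all }f\in V\text{ with }\langle f\rangle=0. \tag{1.5}$$
This number is unchanged when $\rho$ is dilated or multiplied by a constant.

**Theorem 2.** *There are $\varepsilon_*,C>0$, depending only on the coefficients, with the following property. If the data are admissible and*
$$\epsilon\,\mathcal N(\rho_0,\epsilon^3/\Lambda)\le\varepsilon_*, \tag{1.6}$$
*then the solution is global, and for all $t>0$*
$$\|\nabla u\|^2+\|P\|^2\le\frac{CE}t,\qquad \|\sqrt\rho\dot u\|^2+\|P\|_3^3\le\frac{CE}{t^2},\qquad \|\rho\|_\infty\le\bar\rho\,(\Lambda/\epsilon)^{C\sqrt\epsilon}.$$
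*Condition (1.6) holds in both cases of Theorem 1.*

In particular, the bound $\rho\le\frac32\bar\rho$ of [FSW] holds once $\epsilon\log^2\Lambda$ is small.

To describe the large-time behaviour, put $\theta_*=E/(c_vm)$ and $R^2=E/(\pi c_v\nu)$. Define the profiles
$$\varrho_*=\frac{m}{\pi R^2}\mathbf 1_{\{|y|<R\}},\qquad U(y)=\frac y2\min\Big(1,\frac{R^2}{|y|^2}\Big),\qquad \nabla\Theta(y)=\frac{2\mu}\kappa\,\frac{|U(y)|^2\,y}{|y|^2}.$$

**Theorem 3.** *Assume (1.6), and work in the frame where $u_*=0$. As $t\to\infty$,*
$$t\rho(t,\sqrt t\,y)\to\varrho_*\ \text{ in }L^p\ (1\le p<\infty),\qquad t\|\rho\|_\infty\to\frac m{\pi R^2},$$
$$\nabla_y\big[\sqrt t\,u(t,\sqrt t\,y)\big]\to\nabla U,\qquad\nabla_y\big[t\,\theta(t,\sqrt t\,y)\big]\to\nabla\Theta\qquad\text{in }L^2 .$$
*Moreover $\|\sqrt\rho(\theta-\theta_*)\|\asymp t^{-1}$, and*
$$t\|\nabla u\|^2\to\pi R^2,\quad t\|P\|^2\to\pi\nu^2R^2,\quad t\|\sqrt\rho u\|^2\to\frac{mR^2}8,\quad t\|\nabla\theta\|\to\frac{\sqrt\pi\mu R^2}{2\kappa}.$$

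I do not know whether the logarithm in Theorem 1(b) can be removed for every admissible density.

### 1.4 Method

There are three main ingredients.

1. We control the excess density $(\rho-\bar\rho)_+$ in $L^5$, at the rate dictated by scaling. No pointwise bound on $\rho$ is needed to close the estimates.
2. The flow transports (1.5), with an error controlled by the kinetic energy and the excess density.
3. A conformally invariant multiplier estimate (Lemma 4) controls the viscous heating in vacuum regions without spatial weights.

The effective viscous flux and material derivative estimates follow Hoff [Ho] and [LX]. From [FSW] I take the use of $\|P\|_3^3$ and of the mean-free part of $\dot\theta$, inequality (4.13), and the Jacobian form of $S$. Lemma 1 is a logarithmic inequality in the spirit of Desjardins [De]; see also [LeS]. The second-moment argument in §6 is modelled on work of Bertozzi, Laurent and Léger [BLL] on the aggregation equation.

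## 2. Inequalities for planar densities

In this section $\rho$ is a bounded probability density with finite first moment, $\rho(A)=\int_A\rho$, and all constants are absolute. Give $V$ the norm $\|\nabla f\|+\|f\|_{L^2(B_1)}$. In the plane, $C_c^\infty$ is dense in $V$; constants are approximated by logarithmic cutoffs.

**Lemma 1.** *Suppose $\rho\le1$ and $e+\int\rho|x|\le\Lambda$. If $\langle f\rangle=0$ and $\|\nabla f\|\le1$, then $\langle e^{\pi f^2/5}\rangle\le C\Lambda$. Consequently $\mathcal N(\rho,\delta)\le C\log(\Lambda/\delta)$ for $0<\delta\le1$.*

*Proof.* Moser's inequality on the sphere [Mo], in stereographic coordinates, reads
$$\int e^{4\pi(f-c)^2}(1+|x|^2)^{-2}dx\le C,$$
where $c$ is the spherical mean of $f$. By Hölder's inequality,
$$\langle e^{4\pi(f-c)^2/5}\rangle\le C\Big(\int\rho^{5/4}(1+|x|^2)^{1/2}\Big)^{4/5}\le C\Lambda .$$
Since $f^2\le2(f-c)^2+2\langle(f-c)^2\rangle$, Jensen's inequality gives the first claim. For the second, integrate
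$$f^6\le k^4f^2+Ce^{-k^2/2}e^{\pi f^2/5}$$
with $k^2=2\log(C'\Lambda/\delta)$ and $C'$ large. ∎

After a dilation, the same proof shows that $V$ embeds continuously in $L^p(\rho)$ for every $p<\infty$.

**Lemma 2.** *If $\rho_1\le\rho\le L\rho_1$ with $\rho_1$ log-concave, then $\mathcal N(\rho,0)\le C\sqrt L$.*

*Proof.* First let $\rho$ be log-concave. We claim that for Lipschitz $f$ with $\|\nabla f\|\le1$,
$$\langle f^6\rangle\le C\langle f^2\rangle\langle1+f^4\rangle,\qquad\text{and}\qquad \langle f^4\rangle\langle(1-f)_+\rangle\le C\ \text{ if }f\ge0. \tag{2.1}$$

We use the localization theorem [KLS, Theorem 2.7]. For continuous $f_1,\dots,f_4\ge0$, it says that
$$\int f_1\,d\sigma\int f_2\,d\sigma\le\int f_3\,d\sigma\int f_4\,d\sigma$$
holds for all compactly supported log-concave densities $\sigma$ if it holds whenever $\sigma$ is an exponential weight on a line segment. Compact support is removed by monotone convergence. So it suffices to prove (2.1) for a probability measure $\sigma$ of the latter kind.

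By the trace theorem, the restriction of $f$ to any line has $\dot H^{1/2}$ seminorm at most $C$, hence BMO seminorm at most $C$. Divide the segment into consecutive equal intervals $I_0,\dots,I_J$, possibly with $J=0$. Do this so that the weight varies by a factor at most $e^2$ on each, and $p_j=\sigma(I_j)$ satisfies $p_{j+1}\le p_j/e$. Then $p_0\ge1-1/e$.

Let $d_j$ be the Lebesgue mean of $f^2$ on $I_j$. Then
$$\frac1{|I_j|}\int_{I_j}f^6\le C(d_j+d_j^3).$$
For $d_j>1$ this is the John–Nirenberg inequality. For $d_j\le1$, make the Calderón–Zygmund decomposition of $f^2$ at height $1$. The selected intervals have total length at most $d_j|I_j|$, and the mean of $f^6$ on each is at most $C$. Outside them, $f^6\le f^2$.

The BMO bound also gives $\sqrt{d_{j+1}}\le\sqrt{d_j}+C$, so $d_{j+1}^3\le2d_j^3+Cd_{j+1}$. Since $2<e$,
$$\sum p_jd_j^3\le Cd_0^3+C\sum p_jd_j.$$
Hence $\int f^6d\sigma\le C\int f^2d\sigma+C(\int f^2d\sigma)^3$, which implies the first inequality in (2.1).

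Next let $f\ge0$, and let $c$ be its mean on $I_0$. Its mean on $I_j$ is $c+O(j)$, so $\int|f-c|^4d\sigma\le C$. Thus $\int f^4d\sigma\le C(1+c^4)$ and $\sigma\{f<1\}\le C/(1+c^4)$. This proves the second inequality.

Now let $\langle f\rangle=0$. Applying the second inequality to $(f-\operatorname{med}f)_\pm$, where $\operatorname{med}f$ is a $\rho$-median, gives $\langle f^4\rangle\le C$. The first then gives $\langle f^6\rangle\le C\langle f^2\rangle$. By density, $\mathcal N(\rho,0)\le C$.

In the general case, let $c_1$ be the $\rho_1$-mean of $f$. If $\langle f\rangle=0$ and $\|\nabla f\|=1$, then
$$\int\rho f^6\le2^6L\int\rho_1(f-c_1)^6\le CL\int\rho_1(f-c_1)^2\le CL\int\rho f^2.\qquad∎$$

**Theorem 2 implies Theorem 1.** In case (a), Lemma 2 bounds the left side of (1.6) by $C\varepsilon_1$. In case (b), scale to $m=\bar\rho=1$. Lemma 1 bounds it by $C\epsilon\log(\Lambda^2/\epsilon^3)\le C\varepsilon_1\log(e/\varepsilon_1)$. Both bounds are below $\varepsilon_*$ when $\varepsilon_1$ is small.

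In the next two lemmas we assume
$$\mathcal N(\rho,s)\le n,\qquad 0<s\le n,\qquad\text{and we put }\tau=s/n\le1. \tag{2.2}$$

**Lemma 3.** *Let $f\in V$.*

*(i) If $\langle f\rangle=0$, then $\langle f^2\rangle\le2n\|\nabla f\|^2$.*

*(ii) If $\rho\{f\ne0\}\le\frac12$, then $\langle f^6\rangle\le Cn^3\big(\rho\{f\ne0\}+\tau\big)\|\nabla f\|^6$.*

*Proof.* Take $\|\nabla f\|=1$. Part (i) follows from $\langle f^2\rangle^3\le\langle f^6\rangle\le n^2(\langle f^2\rangle+n)$.

In (ii), part (i) gives $\langle f\rangle^2\le2\langle(f-\langle f\rangle)^2\rangle\le4n$. So $\langle f\rangle^6\le16n^2\langle f^2\rangle$. Applying (1.5) to $f-\langle f\rangle$ gives $\langle f^6\rangle\le Cn^2(\langle f^2\rangle+s)$. Conclude with $\langle f^2\rangle\le\rho\{f\ne0\}^{2/3}\langle f^6\rangle^{1/3}$ and Young's inequality. ∎

The next lemma is the key to handling vacuum. Its left side has no factor of $\rho$.

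**Lemma 4.** *Let $g\in L^2(\rho)$ and $\psi=\frac1{2\pi}\log|\cdot|*(\rho g)$, and suppose $\nabla\psi\in L^2$. Then for all $f\in V$,*
$$\int f^2|\nabla\psi|^2\le Cn\big(\|\nabla f\|^2+s^{-1}\langle f^2\rangle\big)\big(\|\nabla\psi\|^2+s\langle g^2\rangle\big).$$

*Proof.* By density and Fatou's lemma we may take $f\in C_c^\infty$. Normalize both brackets to equal $1$. The function $\psi$ is continuous, and $\int\rho g\phi=-\int\nabla\psi\cdot\nabla\phi$ for all $\phi\in V$. In particular $\int\rho g=0$.

Let $k$ be a large absolute constant, and let $\Omega$ be a connected component of $\{|f|>(k+3)\sqrt n\}$. We first show that
$$\operatorname{osc}_\Omega\psi\le C\sqrt n. \tag{2.3}$$

Fix distinct $x,y\in\Omega$. Let $H(w)=\log\frac{|w-x|}{|w-y|}$, and let $c$ be a $\rho$-median of $H$. The Möbius map $w\mapsto(w-x)/(w-y)$ sends the level sets of $H$ to concentric circles. Conformal invariance of the Dirichlet integral therefore gives
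$$\int_c^{c+1}\big(\operatorname{osc}_{\{H=h\}}f\big)^2dh\le2\pi,\qquad \int_{\{h_1<H<h_2\}}|\nabla H|^2=2\pi(h_2-h_1).$$
Choose $h\in(c,c+1)$ for which this oscillation is less than $3$. The set $\{H=h\}$ separates $x$ from $y$, so it meets $\Omega$. Hence $|f|\ge k\sqrt n$ on all of $\{H=h\}$.

Put $p=\rho\{H>h\}\le\frac12$ and
$$\phi=\mathbf 1_{\{H>h\}}\min\Big\{1,\Big(2-\frac{2|f|}{k\sqrt n}\Big)_+\Big\}.$$
This function is Lipschitz, because the second factor vanishes on $\{H=h\}$. It satisfies $\|\nabla\phi\|\le2/(k\sqrt n)$. By Chebyshev's inequality, $\rho\{|f|>k\sqrt n/2\}\le4\tau/k^2$. So Lemma 3(ii) gives
$$p-4\tau k^{-2}\le\langle\phi^6\rangle\le Ck^{-6}(p+\tau).$$
For large $k$ this forces $p\le\tau/4$. The same argument applies below the median. Thus $Z=(|H-c|-1)_+$ satisfies $\rho\{Z\ne0\}\le\tau/2$.

For $j>0$ we have $\|\nabla\min(Z,j)\|^2=4\pi j$. Lemma 3(ii) then gives $\rho\{Z>j\}\le C\tau\min\{1,(n/j)^3\}$. Integrating in $j$, we get $\langle Z^2\rangle\le Cn^2\tau=Cns$.

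Let $H_1$ be the truncation of $H-c$ to $[-1,1]$, so that $|H-c-H_1|=Z$. Then
$$2\pi|\psi(x)-\psi(y)|=\Big|\int\rho g\,(H-c)\Big|\le\|\nabla\psi\|\|\nabla H_1\|+\langle g^2\rangle^{1/2}\langle Z^2\rangle^{1/2}\le C\sqrt n .$$
This proves (2.3).

Finally, let $f_1=(|f|-(k+3)\sqrt n)_+$. Since $\rho\{f_1\ne0\}\le\tau/k^2$, Lemma 3(ii) and Hölder's inequality give $\langle f_1^4\rangle\le Cns$. For each component $\Omega$, pick $x_\Omega\in\Omega$ and test $\Delta\psi=\rho g$ with $\mathbf 1_\Omega f_1^2(\psi-\psi(x_\Omega))$. Using (2.3) and Young's inequality, and summing over the components,
$$\int f_1^2|\nabla\psi|^2\le Cn\|\nabla f_1\|^2+C\sqrt n\,\langle g^2\rangle^{1/2}\langle f_1^4\rangle^{1/2}\le Cn .$$
Since $|f|\le f_1+(k+3)\sqrt n$, the lemma follows. ∎

## 3. Normalization and basic identities

Assume (1.6). By a Galilean transformation and (1.4), we may take $u_*=0$ and $m=\bar\rho=1$. Put
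$$t_0=E^2/\Lambda,\qquad N=\mathcal N(\rho_0,Et_0).$$
Then
$$NE\le\varepsilon_*\le\tfrac14,\qquad t_0\le1\le N,\qquad \|\nabla u_0\|^2+\|\sqrt{\rho_0}\theta_0\|^2\le E^2/t_0. \tag{3.1}$$

Let $[0,T^*)$ be the maximal interval of existence, and let $X(t,y)$ be the flow of $u$. From now on $\langle f\rangle=\int\rho(t)f$. Define
$$W=(|\nabla u|^2+P^2)^{1/2},\qquad F=\nu\operatorname{div}u-P,\qquad\omega=\operatorname{curl}u,$$
$$\bar\theta=\langle\theta\rangle,\qquad\vartheta=\theta-\bar\theta,\qquad z=\dot\vartheta,\qquad \|f\|_*^2=\|\nabla f\|^2+t^{-1}\langle f^2\rangle,$$
$$Y=\langle|\dot u|^2\rangle+\|P\|_3^3,\qquad D=\|\dot u\|_*^2+\|W\|_4^4+\|\rho\dot\theta\|^2 .$$

**Justification of the energy identities.** On compact subintervals of $[0,T^*)$, the class (1.3) implies that $u$ is bounded, $X(t,\cdot)$ is bi-Lipschitz, $\dot u$ and $\sqrt t\,\dot\theta$ lie in $L^2_tV$, and $D\in L^1_t$. The spatial weights in (1.3) show that $f\mapsto Wf$ is bounded from $V$ to $L^2$. So (1.1) and (3.5) below can be tested with elements of $V$.

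In Lagrangian coordinates, $\rho\ddot u\,dx$ becomes $\partial_t(\rho_0\,\dot u\circ X)\,dy$, and likewise for $\theta$. Mollification in time then shows that $\langle|\dot u|^2\rangle$ and $\langle z^2\rangle$ are locally absolutely continuous on $(0,T^*)$ and satisfy the usual energy identities. Also $\nabla u(t)\to\nabla u_0$ in $L^2$ as $t\to0$. Indeed, $u(0^+)$ and $u_0$ agree $\rho_0$-a.e. and both satisfy a compatibility condition as in (1.2), so testing with their difference shows that they coincide.

**Conservation laws.** We have
$$\int\rho=1,\qquad\langle u\rangle=\langle\dot u\rangle=0,\qquad\langle z\rangle=0,\qquad\tfrac12\langle|u|^2\rangle+c_v\bar\theta=E. \tag{3.2}$$
In particular
$$\int\rho_0(y)\,|X(t,y)-y|^2dy\le2Et^2. \tag{3.3}$$

**The potential of the acceleration.** Let $\psi=\frac1{2\pi}\log|\cdot|*(\rho\dot u)$ and $\mathcal K(x)=x/(2\pi|x|^2)$. Then $\nabla\psi=\mathcal K*(\rho\dot u)=\nabla\Delta^{-1}\operatorname{div}\mathbb T$. Since $\rho\dot u=\nabla F+\mu\nabla^\perp\omega$, we have, for $2\le p<\infty$,
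$$F=\operatorname{div}\psi,\quad\mu\omega=\operatorname{curl}\psi,\quad\|\nabla\psi\|\le C\|W\|,\quad\|W\|_p\le C_p(\|P\|_p+\|\nabla\psi\|_p). \tag{3.4}$$

**Differentiated equations.** Let $\mathcal L=\partial_t+\operatorname{div}(u\,\cdot)$. Then
$$\mathcal L(\rho f)=\rho\dot f,\quad \mathcal LP=\rho\dot\theta,\quad \mathcal L\nabla f=\nabla\dot f+O(|\nabla u||\nabla f|),\quad \mathcal L\operatorname{div}b=\operatorname{div}(\mathcal Lb-b\cdot\nabla u).$$
Applying $\mathcal L$ to (1.1) gives
$$\begin{aligned}\rho\ddot u-\mu\Delta\dot u-(\mu+\lambda)\nabla\operatorname{div}\dot u&=\operatorname{div}O\big(\rho|\dot\theta|+W^2\big),\\ c_v\rho\ddot\theta-\kappa\Delta\dot\theta&=\operatorname{div}O\big(W|\nabla\theta|\big)+O\big(W(|\nabla\dot u|+\rho|\dot\theta|+W^2)\big).\end{aligned}\tag{3.5}$$

## 4. The main estimate

Define
$$\xi(t)=\min\{1,t/t_0\},\qquad\gamma(t)=\max\{1,t/N\}^{1/3}.$$
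Both functions are nondecreasing and change by at most a factor $2$ when $t$ is doubled. We use this whenever we sum over dyadic time intervals.

**Proposition 5.** *There is $A\ge2$, depending only on the coefficients, such that if $\varepsilon_*$ is small enough, then for $0<t<T^*$*
$$t\|W\|^2+t^2Y+\frac1t\int_0^tr^3D\,dr\le AE\xi, \tag{B1}$$
$$t^2\|\vartheta\|_*^2\le A^3NE^2\gamma\xi, \tag{B2}$$
$$\|(\rho-1)_+\|_5^5\le E^2\xi^2t. \tag{B3}$$

*Proof.* We assume (B1)–(B3) on $(0,T]$ and prove them there with halved right sides. In this proof, $c$, $C$ and the constants in $\lesssim$ depend only on the coefficients, and not on $A$. We first choose $A$ large, and then $\varepsilon_*$ so that $A^6\varepsilon_*$ is small.

Write $\rho_\sharp=\rho\mathbf 1_{\{\rho>2\}}$ and $\rho_\flat=\rho-\rho_\sharp\le2$. By (B3),
$$\int\rho_\sharp^k\le32E^2\xi^2t\qquad(1\le k\le5). \tag{4.1}$$

### Step 1. Transport of inequality (1.5)

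We claim that there is an absolute constant $C_0\ge1$ such that
$$\mathcal N\big(\rho(t),\sqrt E\,(t+t_0)\big)\le C_0N. \tag{4.2}$$

Let $\|\nabla f\|=1$ and $\langle f\rangle=0$. Let $f_\ell$ be a standard mollification of $f$ at scale $\ell$, where $\ell^2=t\sqrt E$. The Poincaré–Sobolev inequality gives $\|f-f_\ell\|_p\le C_p\ell^{2/p}$ for $2\le p<\infty$. So for $k=2$ and $k=6$, by (4.1),
$$\int\rho|f-f_\ell|^k\le2\|f-f_\ell\|_k^k+\|\rho_\sharp\|\,\|f-f_\ell\|_{2k}^k\lesssim\ell^2 .$$
Also $\|\nabla f_\ell\|_\infty\lesssim\ell^{-1}$ and $\|\nabla f_\ell\|_3\lesssim\ell^{-1/3}$. By Morrey's inequality, $|f_\ell(x)-f_\ell(y)|^k\lesssim|x-y|^2/\ell^2$ for both values of $k$. With (3.3), we obtain
$$\int\rho_0|f\circ X-f_\ell|^k\lesssim\ell^2+Et^2/\ell^2\lesssim\ell^2\qquad(k=2,6).$$
Since $\int\rho_0\,f\circ X=0$, the same bound holds with $f_\ell$ replaced by $\tilde f=f_\ell-\int\rho_0f_\ell$. Applying (1.5) for $\rho_0$ to $\tilde f$ gives
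$$\langle f^6\rangle\lesssim\int\rho_0\tilde f^6+\ell^2\lesssim N^2\big(\langle f^2\rangle+\ell^2+Et_0\big).$$
This proves (4.2).

### Step 2. Weighted inequalities at time $t$

Set
$$n=C_0N\gamma\xi^{-1/2},\qquad s=t\gamma^{-2},\qquad\tau=\frac sn=\frac{\xi^{1/2}}{C_0}\min\{1,t/N\}\le\xi^{3/2}.$$
We have $n\ge C_0N$ and $n^2s=C_0^2N^2\max\{t,t_0\}$. So (4.2) implies (2.2) for $\rho(t)$.

In Steps 2 and 3, let $f\in V$ satisfy $\langle f\rangle=0$ and $\|f\|_*=1$. Then $\langle f^2\rangle\lesssim s$. For $t\le N$ this holds because $s=t$. For $t>N$ it follows from Lemma 3(i), because $n=C_0s$. By (2.2) and interpolation,
$$\langle|f|^k\rangle\lesssim n^{k/2}\tau\qquad(2\le k\le6). \tag{4.3}$$

From (4.1), $NE\le1$ and $\int\rho=1$ we get $\int\rho_\sharp\lesssim\tau$ and $\int\rho_\sharp^5\lesssim\tau\gamma^3$. Hence $\int\rho_\sharp^k\lesssim\tau\gamma^{3(k-1)/4}$ for $1\le k\le5$. Hölder's inequality now gives
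$$\int\rho_\sharp^2f^2\le\Big(\int\rho_\sharp^{5/2}\Big)^{2/3}\langle f^6\rangle^{1/3}\lesssim s\gamma^{3/4},$$
$$\int\rho_\sharp^3|f|^3\le\Big(\int\rho_\sharp^5\Big)^{1/2}\langle f^6\rangle^{1/2}\lesssim\big(E^2\xi^2t\cdot N^2t/\xi\big)^{1/2}\le t.$$
Therefore
$$\|\rho\|^2\lesssim\gamma,\qquad\|\rho f\|^2\lesssim\frac t\gamma\|f\|_*^2,\qquad\|\rho_\sharp f\|_3\lesssim t^{1/3}\|f\|_* . \tag{4.4}$$

### Step 3. The multiplier bound

Put $\mathcal M=A^{3/2}NE\gamma\xi^{3/8}/t$. We claim that
$$\|Wf\|^2\lesssim\mathcal M\|f\|_*^2\qquad\text{whenever }\langle f\rangle=0. \tag{4.5}$$

By (4.3), (B2) and $\bar\theta\lesssim E$,
$$\int Pf^4\le\bar\theta\langle f^4\rangle+\langle|\vartheta|^3\rangle^{1/3}\langle f^6\rangle^{2/3}\lesssim En^2\tau+\|\vartheta\|_*n^{3/2}s\lesssim A^{3/2}EN^2\gamma^2\xi^{-1/4}.$$
By (B1), $\|P\|_3^{3/2}\le(AE\xi)^{1/2}/t$. So
$$\|Pf\|^2\le\|P\|_3^{3/2}\Big(\int Pf^4\Big)^{1/2}\lesssim\mathcal M.$$

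Lemma 4, applied to each component of $\psi$, gives with (3.4) and (B1)
$$\|f\nabla\psi\|^2\lesssim n(\|W\|^2+tY)\le nAE\xi/t\lesssim\mathcal M .$$

Finally, $\nabla u$ is obtained from $\operatorname{div}u=(P+F)/\nu$ and $\omega$ by second-order Riesz transforms $\mathcal R$. By [CRW], the commutator $[f,\mathcal R]$ is bounded on $L^2$ with norm $\lesssim\|f\|_{BMO}\lesssim\|\nabla f\|$. Thus
$$\|f\nabla u\|\lesssim\|fP\|+\|f\nabla\psi\|+\|W\|\lesssim\mathcal M^{1/2}.$$
If $f$ is unbounded, apply the commutator bound to its truncations first. This proves (4.5).

### Step 4. The temperature

Put
$$y_0=\langle\vartheta^2\rangle,\quad y_1=\|\nabla\theta\|^2,\quad y_2=\langle z^2\rangle,\quad y_3=\|\nabla z\|^2,\quad G=\mathcal M(\|W\|^2+t^2D).$$
With $Q=A^{5/2}NE^2$, assumption (B1) gives
$$\int_{t/2}^tG\,dr\lesssim Q\gamma\xi^{11/8}/t. \tag{4.6}$$
By (B2), $\|\nabla\theta\|\le\mathcal M$. By (1.1) and $|S|\lesssim W^2$, we have $\|\Delta\theta\|\lesssim D^{1/2}$. Hence $\|\nabla\theta\|_4^2\lesssim\mathcal MD^{1/2}$.

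Test the temperature equation with $\vartheta$ and with $z$, and test the second equation of (3.5) with $z$. Using (4.5), we obtain, for some $c_1>0$,
$$\begin{aligned}y_0'+c_1y_1&\lesssim\|W\|\|W\vartheta\|\lesssim G^{1/2}\|\vartheta\|_*,\\ y_1'+c_1y_2&\lesssim\|W\|\|Wz\|+\|W\|\|\nabla\theta\|_4^2\lesssim G^{1/2}\|z\|_*+G/t,\\ y_2'+c_1y_3&\lesssim D^{1/2}\|Wz\|+\|W\|_4\|\nabla\theta\|_4\|\nabla z\|\lesssim G^{1/2}\|z\|_*/t.\end{aligned}$$

Let $\beta=c_1/20$, and define
$$\Phi=y_0+\beta ty_1+\beta^2t^2y_2,\qquad\Psi=y_1+\beta ty_2+\beta^2t^2y_3.$$
The derivatives of the time weights in $\Phi$ contribute at most $2\beta\Psi$. Also $t^2\|z\|_*^2\lesssim\Psi$. So Young's inequality gives
$$\Phi'+\tfrac{c_1}2\Psi\le CG+C(Gy_0/t)^{1/2}. \tag{4.7}$$

*Times $t\le t_0$.* By (1.3) and (3.1), $\Phi(0^+)=y_0(0)\le E^2/t_0$. The right side of (4.6) equals $Q\xi^{3/8}/t_0$. Dyadic summation gives
$$\int_0^tG\,dr+\Big(\int_0^t(G/r)^{1/2}dr\Big)^2\lesssim Q/t_0 .$$
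Integrating (4.7), we get $\sup_{(0,t]}\Phi+\int_0^t\Psi\lesssim Q/t_0$.

*Times $t\ge t_0$.* We have $\langle|\vartheta|\rangle\le2\bar\theta\lesssim E$. By Hölder's inequality and (4.2),
$$y_0^5\le\langle|\vartheta|\rangle^4\langle\vartheta^6\rangle\lesssim E^4N^2y_1^2\big(y_0+\sqrt E\,ty_1\big).$$
So either $y_0\le\sqrt E\,ty_1$ or $y_0^2\lesssim NE^2y_1$. For small $E$, both cases give
$$y_0/t\le\beta\Psi+CNE^2/t^2.$$
Also $\Phi/t\le y_0/t+\beta\Psi$, and the last term of (4.7) is at most $y_0/t+CG$. Hence
$$(t^2\Phi)'+\tfrac{c_1}4t^2\Psi\le Ct^2G+CNE^2 .$$

Integrate this using (4.6), and combine the two time ranges. For all $t\le T$,
$$t^2\Phi(t)+\int_0^tr^2\Psi\,dr\lesssim Q\gamma\xi\,t. \tag{4.8}$$
In particular $t^2\|\vartheta\|_*^2\lesssim A^{5/2}NE^2\gamma\xi$. This improves (B2) for large $A$.

Next we estimate $\rho\dot\theta=\rho z+\rho\,\bar\theta'$. By (4.4) and (4.8),
$$\int_{t/2}^tr^3\|\rho z\|^2dr\lesssim\gamma^{-1}\int_{t/2}^tr^2\Psi\,dr\lesssim Q\xi t.$$
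By (3.2), $c_v\bar\theta'=-\langle u\cdot\dot u\rangle$. So Lemma 3(i), (4.3), (4.4) and (B1) give
$$|\bar\theta'|^2\|\rho\|^2\lesssim\gamma\,n\|W\|^2\,s\|\dot u\|_*^2\lesssim ANE\,D.$$
Therefore
$$\int_0^tr^3\|\rho\dot\theta\|^2dr\le CA^{5/2}NE\cdot E\xi t\le E\xi t. \tag{4.9}$$

### Step 5. The velocity and the pressure

Testing the first equation of (3.5) with $\dot u$ gives
$$\frac d{dt}\langle|\dot u|^2\rangle+\mu\|\nabla\dot u\|^2\lesssim\|\rho\dot\theta\|^2+\|W\|_4^4 .$$
From $\mathcal LP=\rho\dot\theta$ we get
$$\frac d{dt}\int P^3+\frac2\nu\int P^4=-\frac2\nu\int P^3F+3\int P^2\rho\dot\theta .$$
Let $\tilde Y=\langle|\dot u|^2\rangle+C_1\|P\|_3^3$, with $C_1$ large depending on the coefficients. By (3.4) and Young's inequality,
$$\tilde Y'+c\big(\|\nabla\dot u\|^2+\|W\|_4^4\big)\le C\|\rho\dot\theta\|^2+C\|\nabla\psi\|_4^4. \tag{4.10}$$

By Ladyzhenskaya's inequality, (4.4) and (B1),
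$$\|\nabla\psi\|_4^4\lesssim\|W\|^2\|\rho\dot u\|^2\lesssim AE\,D.$$
Moreover $\langle|\dot u|^2\rangle=-\int\mathbb T:\nabla\dot u$ and $\|P\|_3^3\le\|P\|\|P\|_4^2$, so $\tilde Y\lesssim\|W\|D^{1/2}$. Add a fixed multiple of $\tilde Y/t+\|\rho\dot\theta\|^2$ to both sides of (4.10) and use Young's inequality. Since $AE$ is small,
$$(t^3\tilde Y)'+c\,t^3D\le Ct\|W\|^2+Ct^3\|\rho\dot\theta\|^2. \tag{4.11}$$

The formulas for $\mathcal L\nabla u$ and $\mathcal LP$ give $|\frac d{dt}\|W\|^2|\lesssim\|W\|D^{1/2}$. Hence $(t^2\|W\|^2)'\lesssim t\|W\|^2+t^3D$. With (4.9) and (4.11), this yields
$$t^2\|W\|^2+t^3Y+\int_0^tr^3D\,dr\lesssim\int_0^tr\|W\|^2dr+E\xi t. \tag{4.12}$$

It remains to bound the integral on the right sublinearly in $A$. From $\int\mathbb T:\nabla u=-\langle u\cdot\dot u\rangle$ and $\|P\|^2\le\|P\|_1^{1/2}\|P\|_3^{3/2}$, we get
$$\|W\|^2\lesssim(EY)^{1/2}. \tag{4.13}$$
So $r\|W(r)\|^2\lesssim\sqrt A\,E$. We use this for $r\ge t_0$.

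Now fix $t\le t_0$. For $r\le t$, (4.4) and (B2) give
$$\|P\|^2\le2\|\rho\vartheta\|^2+2\bar\theta^2\|\rho\|^2\lesssim A^3NE^2/t_0\le E/t_0 .$$
Let $w$ be the mollification of $u_0$ at scale $\sqrt t$. Then
$$\|u_0-w\|^2\lesssim t\|\nabla u_0\|^2,\qquad\|\nabla w\|\le\|\nabla u_0\|,\qquad\|\nabla w\|_\infty^2\lesssim\|\nabla u_0\|^2/t.$$
Testing the momentum equation with $u-w$ gives
$$\frac12\frac d{dr}\langle|u-w|^2\rangle+\int\mathbb T:\nabla(u-w)=-\big\langle(u-w)\cdot(u\cdot\nabla w)\big\rangle .$$
Since $\langle|u|^2\rangle\le2E\le1$, it follows that
$$\frac d{dr}\langle|u-w|^2\rangle+\mu\|\nabla u\|^2\le\frac1t\langle|u-w|^2\rangle+C\big(\|P\|^2+\|\nabla u_0\|^2\big).$$
Gronwall's inequality on $[0,t]$ and (3.1) give $\int_0^t\|W\|^2dr\lesssim Et/t_0=E\xi$.

Combining the two ranges, $\int_0^tr\|W\|^2dr\lesssim\sqrt A\,E\xi t$ for all $t\le T$. By (4.12), the left side of (B1) is at most $C\sqrt A\,E\xi$. This improves (B1) for large $A$.

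### Step 6. The density

We claim that
$$\|\nabla\psi\|_\infty\lesssim t^{-1/2}\|W\|+t^{1/2}\|\dot u\|_* . \tag{4.14}$$

In $\nabla\psi(x)=\int\mathcal K(x-y)\rho\dot u(y)\,dy$, split the kernel smoothly at scale $\sqrt t$. Since $\rho\dot u=\operatorname{div}\mathbb T$, integration by parts bounds the outer part by $Ct^{-1/2}\|W\|$.

Let $B=B(x,\sqrt t)$, and let $b$ be the Lebesgue mean of $\dot u$ on $B$. Up to a constant, the inner part is at most
$$\int_B\frac{\rho_\sharp|\dot u|+2|\dot u-b|+\rho_\flat|b|}{|x-y|}\,dy\lesssim t^{1/6}\|\rho_\sharp\dot u\|_3+t^{1/2}\|\nabla\dot u\|+|b|\Big(\int_B\rho_\flat\Big)^{1/2}.$$
Here we used $\int\phi(y)|x-y|^{-1}dy\lesssim(\|\phi\|_1\|\phi\|_\infty)^{1/2}$ for $\phi\ge0$. The last term is at most
$$\langle|\dot u|^2\rangle^{1/2}+\sqrt2\,\|\dot u-b\|_{L^2(B)}\lesssim t^{1/2}\|\dot u\|_*.$$
With (4.4), this proves (4.14).

For $t\ge N$ there is an extra gain. Here $t=N\gamma^3$ and $s=N\gamma$. By (4.3) and (4.4),
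$$\|\rho\dot u\|_1\lesssim(N\gamma)^{1/2}\|\dot u\|_*,\qquad\|\rho\dot u\|_3^3\lesssim N^{1/2}t\,\|\dot u\|_*^3.$$
Hence
$$\|\nabla\psi\|_\infty\lesssim\|\rho\dot u\|_1^{1/4}\|\rho\dot u\|_3^{3/4}\lesssim\gamma^{-5/8}t^{1/2}\|\dot u\|_* .$$
Together with (B1), these two bounds give, for all $t\le T$,
$$\int_{t/2}^t\|F\|_\infty\,dr\lesssim(AE\xi)^{1/2}\gamma^{-5/8}. \tag{4.15}$$
Since $\|F\|_5\le\|F\|^{2/5}\|F\|_\infty^{3/5}$, we also have $\int_{t/2}^t\|F\|_5\,dr\lesssim(AE\xi)^{1/2}t^{1/5}$.

Let $h=(\rho-1)_+$, so that $h(0)=0$. The continuity equation gives
$$\frac d{dt}\int h^5=-\int(4h^5+5h^4)\operatorname{div}u.$$
Since $P\ge0$, we have $-\nu\operatorname{div}u\le|F|$. Therefore
$$\frac d{dt}\|h\|_5\lesssim\|F\|_\infty\|h\|_5+\|F\|_5. \tag{4.16}$$
By (B3), $\|h\|_5\le t^{1/5}$. Insert this on the right of (4.16) and sum dyadically. We get $\|h\|_5\lesssim(AE\xi)^{1/2}t^{1/5}$, that is,
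$$\|h\|_5^5\le CA^{5/2}E^{1/2}\cdot E^2\xi^2t.$$
This improves (B3).

### Step 7. Conclusion

The left sides of (B1)–(B3) are continuous on $(0,T^*)$. It remains to check the inequalities for small $t$.

By (1.3) and (3.1), the ratios of the left to the right sides of (B1) and (B2) have limits at most $A^{-1}$ and $A^{-3}$ as $t\to0$. Inequality (4.16) does not use the bootstrap assumptions. By (1.3), $F\in L^\infty_tL^5\cap L^1_tL^\infty$ near $t=0$. So $\|h\|_5^5=O(t^5)=o(t^3)$, and (B3) also holds for small $t$.

A continuity argument completes the proof. ∎

## 5. Proof of Theorem 2

The constant $A$ is now fixed. The first two bounds of Theorem 2 on $(0,T^*)$ are contained in (B1).

Along particle paths, $\nu\dot\rho=-\rho(P+F)\le\rho\|F\|_\infty$. Sum (4.15) over dyadic intervals. The sum is geometric below $t_0$ and above $N$, and $N\le1/E$. Hence
$$\int_0^{T^*}\|F\|_\infty\,dt\lesssim\sqrt E\,\log(eN/t_0)\lesssim\sqrt E\,\log(\Lambda/E). \tag{5.1}$$
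This gives the bound on $\|\rho\|_\infty$. It remains to prove $T^*=\infty$.

### 5.1 Bounds at positive times

Fix $t_1\in(0,T^*)$ and let $t\ge t_1$. From now on, constants may depend on the solution and on $t_1$. Thus $\gamma\asymp n\asymp t^{1/3}$. By Lemma 3(i) and (4.5),
$$\|\sqrt\rho f\|\le Ct^{1/6}\|\nabla f\|,\qquad\|Wf\|\le Ct^{-1/3}\|\nabla f\|\qquad\text{if }\langle f\rangle=0. \tag{5.2}$$

By (B1) and (4.8),
$$\|W\|\le Ct^{-1/2},\qquad\|\sqrt\rho\dot u\|\le Ct^{-1},\qquad y_1\le Ct^{-5/3},\qquad y_2\le Ct^{-8/3}.$$
In particular $\|\sqrt\rho u\|\le Ct^{-1/3}$. We also have the identities
$$c_v(\theta_*-\bar\theta)=\tfrac12\langle|u|^2\rangle,\qquad c_v\bar\theta'=-\langle u\cdot\dot u\rangle,\qquad\|\nabla\psi\|^2=-\big\langle\dot u\cdot(\psi-\langle\psi\rangle)\big\rangle.$$
Combining these with (5.2) gives
$$\|\sqrt\rho(\theta-\theta_*)\|\le Ct^{-2/3},\qquad\|\sqrt\rho\dot\theta\|\le Ct^{-4/3},\qquad\|\nabla\psi\|\le Ct^{-5/6}. \tag{5.3}$$

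By the Hardy–Littlewood–Sobolev inequality,
$$\|W\|_3\le C\big(\|P\|_3+\|\rho\dot u\|_{6/5}\big)\le Ct^{-2/3},$$
$$\|\nabla\theta\|_4\le C\|\Delta\theta\|_{4/3}\le C\big(\|\sqrt\rho\dot\theta\|+\|W\|^{1/2}\|W\|_3^{3/2}\big)\le Ct^{-5/4}.$$
By (3.3), $\int\rho|x|\le Ct$. Averaging Morrey's inequality against $\rho$ therefore gives
$$\begin{aligned}|u(t,x)|&\le Ct^{-2/3}(|x|+t)^{1/3}\le C(1+|x|t^{-2}),\\ |\theta(t,x)-\bar\theta(t)|&\le Ct^{-5/4}(|x|+t)^{1/2}.\end{aligned}\tag{5.4}$$

### 5.2 Continuation

Suppose $T^*<\infty$, and work on $[t_1,T^*)$. The function $w=\bar x^a\rho$ satisfies
$$\dot w=w\,(a\,u\cdot\nabla\log\bar x-\operatorname{div}u). \tag{5.5}$$
By (5.1) and (5.4), $w$ is bounded in $L^1\cap L^\infty$. Since $\theta\le C\bar x^{1/2}$, the pressure is bounded, and $\|\theta\nabla\rho\|_p\le C\|w\|_{W^{1,p}}$.

Let $k=1+D^{1/2}$, which lies in $L^2(t_1,T^*)$. Let $J=e+\|\nabla w\|+\|\nabla w\|_q$. By (4.14), $\|\operatorname{div}u\|_\infty+\|\omega\|_\infty\le Ck$. For $p=2$ and $p=q$, elliptic estimates and Lemma 1 give
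$$\|\nabla^2u\|_p\le C\big(\|\rho\dot u\|_p+\|\nabla\theta\|_p+\|\theta\nabla\rho\|_p\big)\le C(k+J). \tag{5.6}$$

We use the Beale–Kato–Majda inequality in the form [LX, Lemma 2.7]:
$$\|\nabla u\|_\infty\le C(\|\operatorname{div}u\|_\infty+\|\omega\|_\infty)\log(e+\|\nabla^2u\|_q)+C\|\nabla u\|+C.$$
It gives $\|\nabla u\|_\infty\le Ck\log(k+J)$. Differentiating (5.5) in space gives
$$J'\le C(1+\|\nabla u\|_\infty)J+Ck.$$
Hence $(\log J)'\le Ck^2\log J$, so $J$ is bounded. The first inequality in (5.6) then bounds $\|\nabla^2u\|$.

All the norms in (1.2) are thus bounded up to $T^*$, with $g_0=\sqrt\rho\dot u$. The first moment bound keeps half of the mass in a fixed disc. Proposition A extends the solution beyond $T^*$, a contradiction. This proves Theorem 2, and with it Theorem 1. ∎

## 6. Proof of Theorem 3

The statement is invariant under (1.4), so we keep $m=\bar\rho=1$. Then $\pi R^2=\theta_*/\nu$. We use §5.1 with $t_1=1$.

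### Step 1. The sharp upper bound for the density

We show that
$$\limsup_{t\to\infty}\ t\|\rho(t)\|_\infty\le\nu/\theta_* . \tag{6.1}$$
Fix a large $t$ and a particle path $X(r)$ along which $\rho>0$. By (5.4) and Gronwall's inequality, $|X(r)|\le C(|X(1)|+r)$ for $r\ge1$.

If $|X(1)|\ge t^{3/2}$, then (5.1) and $\bar x^a\rho(1)\in L^\infty$ give $\rho(t,X(t))\le Ct^{-3/2}$.

Otherwise $|X(r)|\le Cr^2$ for $t^{3/4}\le r\le t$. By (5.3) and (5.4), $|\theta-\theta_*|\le Cr^{-1/4}$ on this part of the path. Along the path,
$$\nu\frac d{dr}\frac1\rho=\theta+\frac F\rho .$$
By (5.1), $\int_{t^{3/4}}^\infty\|F\|_\infty dr\to0$. Integrating from $t^{3/4}$ to $t$ gives $\nu/\rho(t,X(t))\ge(1-o(1))\theta_*t$, uniformly over such paths. This proves (6.1).

### Step 2. The leading part of the velocity

Let $v=(\theta_*/\nu)\,\mathcal K*\rho$. Then
$$\nu\operatorname{div}(u-v)=F+\rho(\theta-\theta_*),\qquad\operatorname{curl}(u-v)=\omega.$$
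Since $\mathcal K$ is odd, $\langle v\rangle=0$. By (5.2), (5.3) and (6.1),
$$\|P-\theta_*\rho\|\le Ct^{-7/6},\qquad\|\nabla(u-v)\|\le Ct^{-5/6},\qquad\|\sqrt\rho(u-v)\|\le Ct^{-2/3}. \tag{6.2}$$
All three are $o(t^{-1/2})$.

### Step 3. The density profile

The second moment of $\rho_0$ may be infinite, so we truncate. Given a small $\eta>0$, choose a disc $B$ with $\int_B\rho_0\ge1-\eta$. Let $\rho^\eta=\rho\mathbf 1_{X(t,B)}$ and $I(t)=\int\rho^\eta|x|^2$. Then $I'=2\int\rho^\eta\,x\cdot u$.

By symmetrization,
$$\frac{2\theta_*}\nu\int\rho^\eta\,x\cdot(\mathcal K*\rho^\eta)=\frac{\theta_*}{2\pi\nu}\Big(\int\rho^\eta\Big)^2\le\frac{R^2}2 .$$
By (6.1), $\|\mathcal K*(\rho-\rho^\eta)\|_\infty\le C\sqrt{\eta/t}$. With (6.2), we obtain
$$I'\le\frac{R^2}2+C\big(\sqrt\eta+t^{-1/6}\big)(I/t)^{1/2},$$
where $C$ is independent of $\eta$. Hence $\limsup_{t\to\infty}I/t\le R^2/2+C\sqrt\eta$.

Let $\tilde\rho_t(y)=t\rho(t,\sqrt t\,y)$, and let $\varrho$ be a weak-$*$ limit of $\tilde\rho_t$ in $L^\infty$ along a sequence $t\to\infty$. Then $0\le\varrho\le\nu/\theta_*$ and $\int\varrho\le1$. Along a subsequence, the rescaled $\rho^\eta$ converge to some $\varrho^\eta\le\varrho$. The second moment bound prevents loss of mass, so
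$$\int\varrho^\eta\ge1-\eta,\qquad\int|y|^2\varrho^\eta\le R^2/2+C\sqrt\eta.$$
As $\eta\to0$ we have $\varrho^\eta\to\varrho$ in $L^1$. Hence $\int\varrho=1$ and $\int|y|^2\varrho\le R^2/2=\int|y|^2\varrho_*$. Therefore
$$\int(|y|^2-R^2)(\varrho-\varrho_*)\,dy\le0 .$$
The integrand is nonnegative, since $0\le\varrho\le\nu/\theta_*$ and $\varrho_*=(\nu/\theta_*)\mathbf 1_{\{|y|<R\}}$. So $\varrho=\varrho_*$.

By (6.1), $\limsup\|\tilde\rho_t\|^2\le\nu/\theta_*=\|\varrho_*\|^2$. Thus the convergence is strong in $L^2$. The masses are equal, so it is strong in $L^1$, and by (6.1) in every $L^p$ with $p<\infty$. Together with (6.1), this also gives $t\|\rho\|_\infty\to\nu/\theta_*$.

### Step 4. The velocity and the pressure

We have
$$\sqrt t\,v(t,\sqrt t\,\cdot)=(\theta_*/\nu)\,\mathcal K*\tilde\rho_t\longrightarrow(\theta_*/\nu)\,\mathcal K*\varrho_*=U.$$
The convergence is uniform, and the gradients converge in $L^2$. By (6.2), the rescaled gradient of $u$ converges to $\nabla U$, and
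$$t\|\nabla u\|^2\to\|\operatorname{div}U\|^2=\pi R^2,\qquad t\|P\|^2\to\pi\nu^2R^2,\qquad t\|\sqrt\rho u\|^2\to\int\varrho_*|U|^2=\frac{R^2}8 .$$

### Step 5. The temperature

A direct computation gives
$$S=F\operatorname{div}u+\mu\omega^2-4\mu\det\nabla u.$$
Let $\phi\in C_c^\infty$, and test the temperature equation with $f=\phi-\langle\phi\rangle$. Since $\int\det\nabla u=0$, (5.2) and (5.3) give
$$\Big|\kappa\int\nabla\theta\cdot\nabla\phi+4\mu\int\phi\det\nabla u\Big|\le C\|\nabla\psi\|\|Wf\|+C\|\sqrt\rho\dot\theta\|\|\sqrt\rho f\|\le Ct^{-7/6}\|\nabla\phi\| .$$

The profile satisfies $\kappa\Delta\Theta=4\mu\det\nabla U$. We use the Jacobian estimate [CLMS]:
$$\Big|\int\phi\,\nabla^\perp f_1\cdot\nabla f_2\Big|\le C\|\nabla\phi\|\|\nabla f_1\|\|\nabla f_2\|.$$
Let $\tilde u_t=\sqrt t\,u(t,\sqrt t\,\cdot)$ and $\tilde\theta_t=t\,\theta(t,\sqrt t\,\cdot)$. Taking the supremum over $\phi$ with $\|\nabla\phi\|\le1$, we obtain
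$$\|\nabla\tilde\theta_t-\nabla\Theta\|\le C\big(\|\nabla\tilde u_t\|+\|\nabla U\|\big)\|\nabla\tilde u_t-\nabla U\|+Ct^{-1/6}\longrightarrow0 .$$
Integration in polar coordinates gives $\|\nabla\Theta\|^2=\pi\mu^2R^4/(4\kappa^2)$. This is the stated limit of $t^2\|\nabla\theta\|^2$.

Finally, $\|\sqrt\rho u\|\le Ct^{-1/2}$ implies $\int\rho|x|\le C\sqrt t$. So the densities $\tilde\rho_t$ are uniformly bounded and have bounded first moments. By Lemma 1 and dilation invariance,
$$\langle\vartheta^2\rangle\le C\|\nabla\theta\|^2\le Ct^{-2}.$$
Also $t(\theta_*-\bar\theta)=t\|\sqrt\rho u\|^2/(2c_v)\to R^2/(16c_v)>0$. Since
$$\|\sqrt\rho(\theta-\theta_*)\|^2=\langle\vartheta^2\rangle+(\theta_*-\bar\theta)^2,$$
we conclude that $\|\sqrt\rho(\theta-\theta_*)\|\asymp t^{-1}$. ∎
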